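\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\chicon}{\chi_{\nleftrightarrow}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\coop}{coop}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Tight bounds for single-conflict colorings of degenerate graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a \emph{single-conflict coloring} problem, every edge of a graph forbids one ordered pair of colors at its endpoints. For all $d$, $\Delta$, and $\mu$, we determine up to an absolute constant factor how many colors are needed for $d$-degenerate graphs of maximum degree $\Delta$ and edge-multiplicity $\mu$. In particular, $O(\sqrt d+\mu\log\Delta)$ colors suffice, improving the bound $O(2^{\mu/2}\sqrt{\mu d\log\Delta})$ of Bradshaw and Masa\v{r}\'ik. We also show that any $(1+o(1))\frac{\log\Delta}{\log\log\Delta}$ forests of maximum degree $\Delta$ have a cooperative coloring, which is best possible, and we prove a Heawood-type conjecture of Dvo\v{r}\'ak, Esperet, Kang, and Ozeki.
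\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite and loopless, and they may have parallel edges. Degrees and degeneracy count edges with multiplicity, and $\log$ is the natural logarithm. Given a graph $G$ and a color set $C$, a \emph{conflict function} $f$ assigns to every edge $e=uv$ a \emph{conflict}, which consists of one color at $u$ and one color at $v$. A map $\phi:V(G)\to C$ is a \emph{single-conflict coloring} if there is no edge at which $\phi$ uses both colors of the conflict. The \emph{single-conflict chromatic number} $\chicon(G)$ is the least $k$ such that, when $|C|=k$, every conflict function admits such a coloring.

\subsection{Background}
Colorings of this kind go back to Fraigniaud, Heinrich, and Kosowski \cite{FHK} and to Dvo\v{r}\'ak and Postle \cite{DP}. The parameter $\chicon$ is due to Dvo\v{r}\'ak, Esperet, Kang, and Ozeki \cite{DEKO}, who showed that $\chicon(G)=O(\sqrt\Delta)$ for graphs of maximum degree $\Delta$. For $d$-degenerate graphs, the greedy bound $d+1$ can be attained \cite{KZ}, so any improvement must involve another parameter.

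\begin{question}[\cite{DEKO}]\label{q}
Does every $d$-degenerate graph $G$ on $n$ vertices satisfy $\chicon(G)=O(\sqrt d\log n)$?
\end{question}

To our knowledge, the best result in this direction is that of Bradshaw and Masa\v{r}\'ik.

\begin{theorem}[\cite{BM}]\label{thm:BM}
Every $d$-degenerate graph $G$ of maximum degree $\Delta$ and edge-multiplicity at most $\mu$ satisfies
\[\chicon(G)\le\Big\lceil 2^{\mu/2+2}\sqrt{\mu d\,(1+\log((d+1)\Delta))}\Big\rceil .\]
For simple graphs, the factor $2^{\mu/2+2}$ may be replaced by $2$.
\end{theorem}

They deduced a positive answer to Question \ref{q} for $\mu\le\log\log n$, and they observed that the answer is negative for $\mu=\omega(\log^2n)$.

A \emph{cooperative coloring} of graphs $G_1,\dots,G_k$ on a common vertex set $V$ is a covering of $V$ by sets $R_1,\dots,R_k$, with $R_i$ independent in $G_i$. Finding one is a single-conflict problem on the union of the graphs, in which every edge of $G_i$ has the conflict $(i,i)$. Let $\coop(d,\Delta)$ be the least $k$ such that any $k$ simple $d$-degenerate graphs of maximum degree at most $\Delta$ have a cooperative coloring. It is shown in \cite{BM} that $\coop(d,\Delta)\le\lceil 13(1+d\log(d\Delta))\rceil$. For forests, it is known that
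\[(1+o(1))\frac{\log\Delta}{\log\log\Delta}\le\coop(1,\Delta)\le(1+o(1))\log_{4/3}\Delta .\]
The upper bound is due to Aharoni, Berger, Chudnovsky, Havet, and Jiang \cite{ABCHJ}. The lower bound is due to Bradshaw \cite{B}, who showed that it is tight for star forests and left the growth rate for general forests open.

Question \ref{q} arose from graphs on surfaces. For graphs of Euler genus $g$ and edge-multiplicity $\mu$, the bound given in \cite{DEKO} is $\chicon(G)=O(\mu+\sqrt\mu\,(g+1)^{1/4}\log(\mu^2(g+2)))$. The authors raised the problem of removing the logarithm and made the following conjecture.

\begin{conjecture}[\cite{DEKO}]\label{conj}
There are constants $c,c'>0$ with the following property. If $k\ge c'\sqrt g$, and every edge of a simple graph of Euler genus $g$ receives at most $ck$ conflicts from a set of $k$ colors, then some coloring avoids all of the conflicts.
\end{conjecture}

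\subsection{Our results}
Let $F(d,\Delta,\mu)$ be the largest value of $\chicon(G)$ over all $d$-degenerate graphs $G$ with maximum degree at most $\Delta$ and edge-multiplicity at most $\mu$. For $x\ge0$, we write
\[\psi(x)=1+\frac{x}{\log(2+x)}.\]
Our main theorem gives the order of $F$ over its whole range.

\begin{theorem}\label{thm:main}
For all integers $1\le d\le\Delta$ and $\mu\ge1$,
\[F(d,\Delta,\mu)=\Theta\left(\min\left\{d,\ \sqrt\Delta,\ \sqrt d\cdot\psi\Big(\frac{\mu\log(\Delta/d)}{\sqrt d}\Big)\right\}\right),\]
where the implied constants are absolute. Moreover, $F(d,\Delta,\mu)\le117\sqrt d+3\mu\log(3\Delta)$.
\end{theorem}

Compared with Theorem \ref{thm:BM}, the dependence on $\mu$ is at most linear, and the logarithm is added to $\sqrt d$ rather than multiplied by it. For instance, $O(\sqrt d)$ colors suffice for simple graphs even when $\Delta=e^{\sqrt d}$. When the logarithmic term dominates, we also find the leading constant.

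\begin{theorem}\label{thm:sharp}
Let $\Delta\to\infty$, and suppose that $\mu=\Delta^{o(1)}$ and $x=\mu\log\Delta/\sqrt d\to\infty$. Then
\[F(d,\Delta,\mu)=(1+o(1))\min\left\{d+1,\ \frac{\mu\log\Delta}{2\log x}\right\}.\]
\end{theorem}

Theorem \ref{thm:main} settles Question \ref{q} for every edge-multiplicity.

\begin{corollary}\label{cor:q}
Let $\mu=\mu(n)$. The bound $\chicon(G)=O(\sqrt d\log n)$ holds for all $d$ and all $d$-degenerate $n$-vertex graphs of edge-multiplicity at most $\mu$ if and only if $\mu=O(\log n\log\log n)$.
\end{corollary}

The same methods apply to cooperative colorings and to surfaces.

\begin{theorem}\label{thm:coop}
For all $1\le d\le\Delta$, we have $\coop(d,\Delta)=\Theta\big(d\,\psi(\frac{\log\Delta}{d})\big)$. If $d=o(\log\Delta)$, then
\[\coop(d,\Delta)=(1+o(1))\frac{\log\Delta}{\log(\frac1d\log\Delta)}.\]
In particular, $\coop(1,\Delta)=(1+o(1))\frac{\log\Delta}{\log\log\Delta}$.
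\end{theorem}

\begin{theorem}\label{thm:genus}
Every graph $G$ of Euler genus at most $g$ and edge-multiplicity at most $\mu$ satisfies
\[\chicon(G)\le\big\lceil\max\{8\mu,\ 14\sqrt\mu\,g^{1/4}\}\big\rceil .\]
This is tight up to a constant factor. Conjecture \ref{conj} holds with $c=1/8$ and $c'=25$.
\end{theorem}

The proofs in \cite{ABCHJ,BM} give every vertex a random inventory of colors in a single round. We instead color $G$ in layers, using a layering in which every edge spans only $O(\log\Delta)$ layers (see \cite{Box}). Each layer is colored by a weighted local lemma in the spirit of Harris and Srinivasan \cite{HS}. The main new step is a system of potentials, one for each uncolored vertex, which keeps this lemma applicable to all later layers and loses only a constant factor per layer.

Two questions remain open. We do not determine the leading constant of $F$ outside the range of Theorem \ref{thm:sharp}, for example for simple graphs with $\log\Delta=o(\sqrt d)$. Also, \cite{BM} extends Theorem \ref{thm:BM} by replacing $\mu$ with a parameter called restrictiveness, which is measured in one direction along each arc. Our upper bounds allow $\mu$ to be replaced by the two-sided version of this parameter, but we do not treat the one-sided version.

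\section{A weighted local lemma}\label{sec:lll}

It is convenient to give each vertex $v$ its own list $L(v)$ of colors and to discard edges whose conflicts use a color outside the lists. We say that a color $c$ at $u$ \emph{blocks} a color $c'$ at $v$ if some edge $uv$ has this pair as its conflict. Let $b_v(u,c)$ be the number of colors at $v$ blocked by $c$ at $u$, and let $\mu(u,v)$ be the number of edges joining $u$ and $v$. Then
\begin{equation}\label{eq:b}
\sum_{c}b_v(u,c)\le\mu(u,v).
\end{equation}
Following \cite{LS}, we call $\max_{u,v,c}b_v(u,c)$ the \emph{local degree} of $f$. It is at most the edge-multiplicity, and it is at most $1$ for cooperative colorings and DP-colorings.

Let $X$ be a finite set of vertices with nonempty lists, and let $\phi$ color them independently and uniformly from their lists. A \emph{pattern} $A$ is a coloring, from the lists, of a possibly empty set $V(A)\subseteq X$. We write $|A|=|V(A)|$, we write $[A]$ for the indicator that $\phi$ extends $A$, and we put $p(A)=\E[A]$. A \emph{potential} is a sum $\Psi=\sum_A\gamma(A)[A]$ with given coefficients $\gamma(A)\ge0$. For $u\in X$, we define
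\[\|\Psi\|=\sum_A\gamma(A)2^{|A|}p(A),\qquad\|\Psi\|_u=\sum_{A:\,u\in V(A)}\gamma(A)2^{|A|}p(A).\]

The next lemma is essentially an existence form of a partial resampling criterion of Harris and Srinivasan \cite{HS}. We give a short proof in the style of the counting arguments of \cite{R,WW}.

\begin{lemma}\label{lem:lll}
Let $\Psi_i=\sum_A\gamma_i(A)[A]$, for $i\in I$, be finitely many potentials. Suppose that $\|\Psi_i\|\le\frac12$ for every $i\in I$ and that $\sum_{i}\|\Psi_i\|_u\le\frac12$ for every $u\in X$. Then some coloring of $X$ satisfies $\Psi_i<1$ for all $i\in I$.
\end{lemma}

\begin{proof}
For $S\subseteq X$, let $\Psi_i^S$ be the sum of the terms of $\Psi_i$ with $V(A)\subseteq S$. For $J\subseteq I$, let
\[W(S,J)=\prod_{j\in J}\max\{0,1-\Psi_j^S\},\qquad Z(S,J)=\E\,W(S,J).\]
The variable $W(S,J)$ depends only on the colors of $S$, and it does not increase when $S$ grows. Hence, for every pattern $A$,
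\begin{equation}\label{eq:indep}
\E\big([A]\,W(S,J)\big)\le p(A)\,Z(S\setminus V(A),J).
\end{equation}
We prove by induction on $|S|+|J|$ that, for all $i\in J$ and $u\in S$,
\begin{equation}\label{eq:ratio}
Z(S,J-i)\le2Z(S,J)\qquad\text{and}\qquad Z(S-u,J)\le2Z(S,J).
\end{equation}
As $Z(\emptyset,\emptyset)=1$, this gives $Z(X,I)>0$, which proves the lemma.

For the first inequality, note that $W(S,J)\ge(1-\Psi_i^S)W(S,J-i)$. By \eqref{eq:indep} and induction,
\[Z(S,J-i)-Z(S,J)\le\sum_{V(A)\subseteq S}\gamma_i(A)p(A)Z(S\setminus V(A),J-i)\le\|\Psi_i\|\,Z(S,J-i),\]
and $\|\Psi_i\|\le\frac12$. For the second inequality, telescoping the product gives
\[W(S-u,J)-W(S,J)\le\sum_{i\in J}\big(\Psi_i^S-\Psi_i^{S-u}\big)W(S-u,J-i).\]
If $u\in V(A)\subseteq S$, then by induction,
\[Z(S\setminus V(A),J-i)\le2^{|A|-1}Z(S-u,J-i)\le2^{|A|}Z(S-u,J).\]
Taking expectations and using \eqref{eq:indep}, we obtain
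\[Z(S-u,J)-Z(S,J)\le\sum_{i\in J}\|\Psi_i\|_u\,Z(S-u,J)\le\tfrac12Z(S-u,J).\qedhere\]
\end{proof}

The conflict of an edge is a pattern $A$ on two vertices, and we call $[A]$ an \emph{edge potential}. If all lists have size at least $\ell$, then an edge potential $\Psi$ has $\|\Psi\|\le4/\ell^2$. Lemma \ref{lem:lll} therefore recovers the following known fact (compare \cite{DEKO}).

\begin{corollary}\label{cor:delta}
If $G$ has maximum degree at most $\Delta$, where $\Delta\ge1$, and all lists have size at least $\sqrt{8\Delta}$, then $G$ has a single-conflict coloring.
\end{corollary}

Our first application needs only two layers. The split by degree and the use of Euler's formula follow \cite{DEKO}; the new ingredient is the quadratic potential.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:genus}]
We first show that $k\ge\max\{4\mu,7(\mu M)^{1/4}\}$ colors suffice for a graph with $M\ge1$ edges. Let $\theta=\sqrt{2\mu M}$, so that $k^2\ge32\theta$. Let $X$ be the set of vertices of degree at least $\theta$. Since $|X|\le2M/\theta=\theta/\mu$, every vertex has at most $\theta$ edges into $X$. For $v\notin X$, consider the potential
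\[\Psi_v=\frac{16}{k^2}\sum_{\{u,u'\}\subseteq X,\ u\ne u'}b_v(u,\phi(u))\,b_v(u',\phi(u')).\]
By \eqref{eq:b}, we have $\|\Psi_v\|\le32\theta^2/k^4\le\frac1{32}$. For $u\in X$, we have
\[\sum_{v\notin X}\|\Psi_v\|_u\le\frac{64}{k^4}\sum_{v\notin X}\mu(u,v)\sum_{u'\in X}\mu(u',v)\le\frac{64\mu M}{k^4}\le\frac1{32}.\]
The edge potentials of $G[X]$ contribute at most $4\theta/k^2\le\frac18$ at $u$. By Lemma \ref{lem:lll}, $G[X]$ has a single-conflict coloring with $\Psi_v<1$ for all $v\notin X$. If $\sum_ub_v(u,\phi(u))\ge k/2$, then, as each summand is at most $\mu\le k/4$, we get $\Psi_v\ge\frac{16}{k^2}\cdot\frac12\cdot\frac k2\cdot\frac k4=1$. Hence every $v\notin X$ keeps at least $k/2\ge\sqrt{8\theta}$ unblocked colors, and Corollary \ref{cor:delta} colors $G-X$.

Now let $G$ have Euler genus at most $g$, and let $k\ge\max\{8\mu,14\sqrt\mu\,g^{1/4}\}$. A vertex with at most $7$ neighbors can be deleted and colored last, so we may assume that each of the $n$ vertices has at least $8$ neighbors. The underlying simple graph then has between $4n$ and $3n+3g-6$ edges. Thus $n\le3g$ and $M\le12\mu g$. Since $7\cdot12^{1/4}<14$, the first part applies.

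Finally, if $\mu\le k/8$ and $k\ge25\sqrt g$, then $14\sqrt\mu\,g^{1/4}\le14k/\sqrt{200}<k$. This proves Conjecture \ref{conj}.
\end{proof}

\section{Conflicts of bounded local degree}\label{sec:upper}

Every $d$-degenerate graph can be oriented with maximum out-degree at most $d$, and as in \cite{BM}, this orientation is all that we use. In this section, the parameters $1\le d\le\Delta$ and $r\ge1$ may be real numbers.

We begin with the layering. For $\rho=2$, and with slightly different constants, the following lemma and its proof by weights appear in \cite[Lemma 5]{Box}, in a study of boxicity.

\begin{lemma}\label{lem:layers}
Let $G$ be an oriented graph of maximum out-degree at most $d$ and maximum degree at most $\Delta$, and let $\rho\ge2$. There is a map $h:V(G)\to\mathbb Z$ such that every vertex $v$ has at most $4\rho d$ edges to vertices $u$ with $h(u)\le h(v)$, and every edge $uv$ satisfies $|h(u)-h(v)|\le\lceil\log_\rho(3\Delta)\rceil$.
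\end{lemma}

\begin{proof}
Consider the linear system
\[\lambda(v)=1+\frac1{3d}\sum_{u\to v}\lambda(u)+\frac1{3\Delta}\sum_{v\to u}\lambda(u)\qquad(v\in V(G)),\]
where the sums run over arcs. It has the form $\lambda=\mathbf 1+N\lambda$, where $N$ is a nonnegative matrix with column sums at most $\frac23$. So it has the positive solution $\lambda=\sum_{j\ge0}N^j\mathbf 1$. Let $h(v)=-\lfloor\log_\rho\lambda(v)\rfloor$.

Adjacent vertices satisfy $\lambda(u)\le3\Delta\lambda(v)$, which gives the second property. If $h(u)\le h(v)$, then $\lambda(u)>\lambda(v)/\rho$, so at most $3\rho d$ arcs enter $v$ from such vertices $u$. At most $d$ arcs leave $v$, and the first property follows.
\end{proof}

All of our remaining upper bounds come from the next theorem.

\begin{theorem}\label{thm:tech}
Let $G$ be an oriented graph of maximum out-degree at most $d$ and maximum degree at most $\Delta$, and let $f$ have local degree at most $r$. Suppose that $\rho\ge2$ and that $\ell,m$ are positive integers with
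\begin{equation}\label{eq:cond}
\ell^2\ge64\rho d\qquad\text{and}\qquad\left(\frac{\ell mr}{300\rho d}\right)^m\ge(3\Delta)^{1+\log_\rho4}.
\end{equation}
If all lists have size at least $\ell+mr$, then $G$ has a single-conflict coloring.
\end{theorem}

\begin{proof}
Let $d'=4\rho d$ and $T=\lceil\log_\rho(3\Delta)\rceil$, and take $h$ from Lemma \ref{lem:layers}. \emph{Layer $t$} is the set $h^{-1}(t)$. We will build a coloring $\phi$ layer by layer, in increasing order of $t$.

A \emph{threat to $v$} is a pair $\tau=(v,A)$, where $A$ is a pattern on exactly $m$ neighbors $u$ of $v$, all with $h(u)<h(v)$. Its \emph{weight} is
\[\gamma(\tau)=2r^{-m}\prod_{u\in V(A)}b_v(u,A(u)).\]
List the vertices of $\tau$ as $v=u_0,u_1,\dots,u_m$ in nonincreasing order of $h$. Let $\omega_\tau(u_i)=3^i$, and let $\omega_\tau(w)=0$ for every other vertex $w$. Then
\begin{equation}\label{eq:omega}
\sum_{w:\,h(w)>h(u)}\omega_\tau(w)\le\tfrac12\,\omega_\tau(u)\qquad\text{for all }u\in V(A).
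\end{equation}

\begin{claim}\label{cl:avail}
Suppose that $\phi$ colors all layers before that of $v$, and that the threats $(v,A)$ for which $\phi$ extends $A$ have total weight less than $2$. Then these layers block fewer than $mr$ colors at $v$.
\end{claim}

\noindent\textit{Proof of Claim \ref{cl:avail}.}
Otherwise, the numbers $b_v(u,\phi(u))$ with $h(u)<h(v)$ lie in $[0,r]$ and have sum at least $mr$. The sum of their products over ordered $m$-tuples of distinct vertices is then at least $mr\cdot(m-1)r\cdots r=m!\,r^m$. Hence the total weight is at least $2$.\hfill$\diamondsuit$

\begin{claim}\label{cl:load}
Every vertex $w$ satisfies $4^T(2/\ell)^m\sum_\tau\omega_\tau(w)\gamma(\tau)\le1$.
\end{claim}

\noindent\textit{Proof of Claim \ref{cl:load}.}
By \eqref{eq:b}, the threats to $w$ have total weight at most $2r^{-m}(d')^m/m!$. For each $v$, the threats $(v,A)$ with $w\in V(A)$ have total weight at most $2r^{-m}\mu(v,w)(d')^{m-1}/(m-1)!$. We sum over $v$ and use $\omega_\tau\le3^m$, $m!\ge(m/e)^m$, and $d'\ge8$. The quantity in the claim is then at most
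\[4(3\Delta)^{\log_\rho4}\cdot2\Big(1+\frac{m\Delta}8\Big)\Big(\frac{6ed'}{\ell mr}\Big)^m\le(3\Delta)^{1+\log_\rho4}\Big(\frac{96e\rho d}{\ell mr}\Big)^m,\]
where we used $8+m\Delta\le4^m\cdot3\Delta$. As $96e<300$, the claim follows from \eqref{eq:cond}.\hfill$\diamondsuit$\smallskip

We now define the potentials. A threat $\tau=(v,A)$ is \emph{active at time $t$} if $t\le h(v)\le t+T$. Let $a_t(\tau)$ be the number of vertices $u\in V(A)$ with $h(u)\ge t$. Once the layers before $t$ are colored, we set
\[\Phi_t(\tau)=\gamma(\tau)\,4^{h(v)-t}\,(2/\ell)^{a_t(\tau)}\]
if $\phi$ agrees with $A$ on these layers, and $\Phi_t(\tau)=0$ otherwise. We maintain the invariant that the layers before $t$ have a single-conflict coloring for which
\begin{equation}\label{eq:inv}
\Psi_t(w):=\sum_{\tau\text{ active at time }t}\omega_\tau(w)\,\Phi_t(\tau)<2\qquad\text{whenever }h(w)\ge t.
\end{equation}
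For $t<\min h-T$, no threat is active, and the invariant holds. Assume that it holds at time $t$.

If $h(v)=t$, then every threat $\tau=(v,A)$ is active and has $\omega_\tau(v)=1$. Moreover, $\Phi_t(\tau)=\gamma(\tau)$ whenever $\phi$ extends $A$. By \eqref{eq:inv} and Claim \ref{cl:avail}, we may therefore shrink the list of $v$ to exactly $\ell$ unblocked colors. We apply Lemma \ref{lem:lll} to layer $t$ with these lists.

Let $\mathcal T$ be the set of threats that are active at both times $t$ and $t+1$. Consider $\tau=(v,A)\in\mathcal T$, and let $j=a_t(\tau)-a_{t+1}(\tau)$. As a function of the colors of layer $t$, the quantity $\Phi_{t+1}(\tau)$ is either identically zero or equal to $\frac14(\ell/2)^j\,\Phi_t(\tau)\,[A']$, where $A'$ is the restriction of $A$ to its $j$ vertices in layer $t$. Thus $\|\Phi_{t+1}(\tau)\|\le\frac14\Phi_t(\tau)$. For each $w$ with $h(w)>t$, define the potential
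\[P_w=\sum_{\tau\in\mathcal T}\omega_\tau(w)\,\Phi_{t+1}(\tau).\]
Then $\|P_w\|\le\frac14\Psi_t(w)<\frac12$. For $u$ in layer $t$, inequalities \eqref{eq:omega} and \eqref{eq:inv} give
\[\sum_{w:\,h(w)>t}\|P_w\|_u\le\sum_{\substack{\tau=(v,A)\in\mathcal T\\ u\in V(A)}}\tfrac14\Phi_t(\tau)\cdot\tfrac12\,\omega_\tau(u)\le\tfrac18\Psi_t(u)<\tfrac14 .\]
The edge potentials inside layer $t$ each have norm at most $4/\ell^2\le\frac12$, and together they contribute at most $4d'/\ell^2\le\frac14$ at $u$. By Lemma \ref{lem:lll}, layer $t$ has a single-conflict coloring from the shrunken lists with $P_w<1$ for all $w$ with $h(w)>t$.

It remains to check \eqref{eq:inv} at time $t+1$. A threat $\tau=(v,A)$ that is active at time $t+1$ but is not in $\mathcal T$ has $h(v)=t+1+T$. Since edges span at most $T$ layers, no vertex of $A$ has been colored, and so $\Phi_{t+1}(\tau)=4^T(2/\ell)^m\gamma(\tau)$. By Claim \ref{cl:load}, we have $\Psi_{t+1}(w)\le P_w+1<2$. The invariant is therefore maintained until all of $G$ is colored.
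\end{proof}

To apply Theorem \ref{thm:tech}, we use two properties of the increasing function $\psi$.

\begin{lemma}\label{lem:psi}
Let $x\ge0$.
\begin{enumerate}
\item[(a)] If $B\ge2$ and $y\ge B\psi(x)$, then $y\log y\ge Bx/2$.
\item[(b)] If $1\le y\le\psi(x)/12$, then $2y\log(22y^2)\le x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\log(2+x)\le\sqrt{2+x}$, we have $\psi(x)\ge\frac12\sqrt{2+x}$. So in (a), $\log y\ge\frac12\log(2+x)$, and the bound follows. In (b), $\psi(x)\ge12$ forces $x>22$. Hence $y\le x/(6\log x)$ and $22y^2\le x^3$.
\end{proof}

Theorem \ref{thm:tech} involves $\log\Delta$, whereas Theorem \ref{thm:main} requires $\log(\Delta/d)$. We bridge this gap by repeatedly halving the lists, a reduction used by Loh and Sudakov \cite{LS}. It relies on the symmetric Lov\'asz Local Lemma \cite{EL}: if each of finitely many events has probability at most $p$ and is mutually independent of all but at most $s$ of the others, and $ep(s+1)\le1$, then all of them can be avoided.

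\begin{theorem}\label{thm:upper}
There is an absolute constant $B$ with the following property. Let $G$ and $f$ be as in Theorem \ref{thm:tech}. If all lists have size $k\ge B\sqrt d\,\psi(r\log(\Delta/d)/\sqrt d)$, then $G$ has a single-conflict coloring.
\end{theorem}

\begin{proof}
We take $B$ sufficiently large, and we write $K=\Delta/d$, $y=k/\sqrt d$, and $z=k/r$. Then $y\ge B$. Lemma \ref{lem:psi}(a) gives $z\log y\ge\frac B2\log K$, that is, $K\le y^{2z/B}$. If $z\le B/2$, then $\Delta\le yd=k^2/y\le k^2/8$, and Corollary \ref{cor:delta} applies. So we assume that $z>B/2$. In this case,
\begin{equation}\label{eq:R}
R:=\max\{K,y^2,z\}\le y^{z/1000}.
\end{equation}

Call a pair $(v,c)$ with $c\in L(v)$ a \emph{choice}. After deleting repeated conflicts, we regard each arc of $G$ as joining two choices. At each vertex, fewer than $k/4$ choices have out-degree above $4d/k$, and fewer than $k/4$ have degree above $4\Delta/k$. We delete these choices and then trim all lists to a common size $k_0$, a power of two with $k/4<k_0\le k/2$.

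For lists of size $n$, we track three types of sets: the out-neighbors of a choice, all neighbors of a choice, and the neighbors of a choice in a single list. Suppose that the sets of type $i$ have size at most $\alpha_in$. For $n=k_0$, this holds with
\[(\alpha_1,\alpha_2,\alpha_3)=(16/y^2,\ K,\ 4/z),\]
and these three values lie in $[1/R,R]$.

Suppose that $n>R^6$ and that every $\alpha_i$ lies in $[1/R,2R]$. Split each list into pairs, and keep one member of each pair, independently and uniformly at random. By Hoeffding's inequality, a set of type $i$ keeps more than $\alpha_i(1+n^{-1/3})n/2$ members with probability at most $\exp(-\alpha_in^{1/3}/2)\le\exp(-n^{1/6}/2)$. Let $Q=2Rn\le2n^{7/6}$. Each such event depends on at most $Q$ pairs, and each pair affects at most $6Q$ events. As $n$ is large, the Local Lemma avoids all of these events. We can therefore halve the lists while multiplying each $\alpha_i$ by $1+n^{-1/3}$.

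We repeat this step until the list size is at most $R^6$. The product of the factors $1+n^{-1/3}$ over all powers of two $n>R^6$ is at most $2$, so each $\alpha_i$ at most doubles in total. The final list size $k_1$ is even and satisfies $\min\{k/4,R^6/2\}\le k_1\le R^6$. The remaining graph has out-degree, degree, and local degree at most
\[d_1=32k_1^2/y^2,\qquad\Delta_1=R^{14},\qquad r_1=8k_1/z,\]
respectively, where $1\le d_1\le\Delta_1$ and $r_1\ge1$.

We apply Theorem \ref{thm:tech} with $\rho=4$, $\ell=k_1/2$, and $m=\lfloor z/16\rfloor\ge z/32$. Then $k_1/4\le mr_1\le k_1/2$ and $\ell^2\ge256d_1$. By \eqref{eq:R},
\[\left(\frac{\ell mr_1}{1200d_1}\right)^m\ge\left(\frac{y^2}{307200}\right)^m\ge y^{z/32}\ge R^{31}\ge(3\Delta_1)^2 .\]
Thus \eqref{eq:cond} holds, and the proof is complete.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:main}]
The three terms of the minimum come from greedy coloring, Corollary \ref{cor:delta}, and Theorem \ref{thm:upper} with $r=\mu$. For the explicit bound, we use Theorem \ref{thm:tech} with $r=\mu$, $\rho=4$, $\ell=\lceil58\sqrt d\,\rceil$, and $m=\lceil\max\{58\sqrt d/\mu,\,2\log(3\Delta)\}\rceil$. Condition \eqref{eq:cond} holds because $58^2>1200e$, and $\ell+m\mu\le117\sqrt d+3\mu\log(3\Delta)$.
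\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:sharp}]
Let $\kappa=\mu\log\Delta/(2\log x)=\sqrt d\,x/(2\log x)$. Since $\log x=o(\log\Delta)$, we have $\kappa/\mu\to\infty$. Fix $\eta>0$, and let $\rho=\log x$, $\ell=\lceil\eta\kappa\rceil$, and $m=\lceil(1+\eta)\kappa/\mu\rceil$. Then $\ell^2/(\rho d)\to\infty$, and
\[\left(\frac{\ell m\mu}{300\rho d}\right)^m\ge x^{(2-o(1))m}\ge\Delta^{1+\eta-o(1)},\]
while $(3\Delta)^{1+\log_\rho4}=\Delta^{1+o(1)}$. By Theorem \ref{thm:tech}, $F(d,\Delta,\mu)\le\ell+m\mu=(1+2\eta+o(1))\kappa$. Also, $F(d,\Delta,\mu)\le d+1$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:coop}]
The union of $k$ graphs as in the definition of $\coop(d,\Delta)$ has maximum degree at most $k\Delta$ and an orientation of out-degree at most $kd$. Its conflict function has local degree at most $1$. We apply Theorem \ref{thm:tech} to this union with $k=\ell+m$, and we write $x=(\log\Delta)/d$.

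First, let $\rho=4$ and $\ell=m=\lceil Bd\psi(x)\rceil$ for a large constant $B$, and let $y=m/d\ge B$. Condition \eqref{eq:cond} becomes $y\ge512$ and $(y/2400)^m\ge(6m\Delta)^2$. Lemma \ref{lem:psi}(a) gives $y^{m/4}\ge\Delta^2$. For large $B$, we also have $y^{m/4}\ge(6m)^2$ and $y/2400\ge\sqrt y$. So \eqref{eq:cond} holds.

Next, suppose that $x\to\infty$. Fix $\eta>0$, and let $\kappa=\log\Delta/\log x=dx/\log x$, $\rho=\log x$, $\ell=\lceil\eta\kappa\rceil$, and $m=\lceil(1+\eta)\kappa\rceil$. Then $\ell^2/(\rho kd)\to\infty$, and
\[\left(\frac{\ell m}{300\rho kd}\right)^m\ge x^{(1-o(1))m}\ge\Delta^{1+\eta-o(1)},\]
while $(3k\Delta)^{1+\log_\rho4}=\Delta^{1+o(1)}$. Hence $k=(1+2\eta+o(1))\kappa$ graphs suffice.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Our constructions combine two known ones: the affine planes used by Kratochv\'il, Tuza, and Voigt \cite{KTV} for choosability with separation, and the complete bipartite multigraphs of \cite{DEKO}.

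\begin{lemma}\label{lem:lower}
Let $k$, $d$, and $\mu$ be positive integers. There is a graph $G$ with $\chicon(G)>k$ of each of the following kinds:
\begin{enumerate}
\item[(a)] a $k$-degenerate graph of maximum degree $k^2$ and edge-multiplicity $k$, whose underlying simple graph is a star;
\item[(b)] a simple $k^2$-regular graph on $O(k^2)$ vertices;
\item[(c)] provided that $\sqrt d\le k\le d$, a $d$-degenerate graph of edge-multiplicity at most $\mu$ and maximum degree at most $d\,(22k^2/d)^{\lceil k/\mu\rceil}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the colors $1,\dots,k$. For (a), take a star with $k$ leaves and $k$-fold edges, and let color $i$ at the center block all colors at the $i$th leaf.

For (b) and (c), let $D$ be a positive integer and let $q\ge\max\{k,D\}$ be a prime. We define a graph $H$ on $\{1,\dots,D\}\times\mathbb Z_q$. For each color $c$, the \emph{$c$-lines} are the $q$ sets $\{(i,a+ci):1\le i\le D\}$ with $a\in\mathbb Z_q$; they partition the vertex set. We make every $c$-line a clique whose edges have the conflict $(c,c)$. Two vertices lie on at most one common line, so $H$ is simple and $k(D-1)$-regular. In any single-conflict coloring of $H$, some color $c$ appears on at least $Dq/k$ vertices, and these lie on distinct $c$-lines. This is impossible for $D=k+1$, and choosing $q\le2D$ proves (b).

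For (c), let $D=\lfloor d/k\rfloor$, so that $d/(2k)\le D\le k$. Let $m=\lceil k/\mu\rceil$ and $s=\lceil mk/D\rceil\le2mk/D$, and choose $q\ge s$. Partition the colors into sets $C_1,\dots,C_m$ of size at most $\mu$. For each $c$, divide the $c$-lines into groups of between $s$ and $2s$ lines. For every set $\{\Lambda_1,\dots,\Lambda_m\}$ of $m$ lines from one group of $c$-lines, add a new vertex $v$. Join $v$ to each $u\in\Lambda_j$ by $|C_j|$ edges, so that color $c$ at $u$ blocks all of $C_j$ at $v$.

In any single-conflict coloring of $H$, there is a color $c$ that appears on at least a $D/k$ fraction of the $c$-lines. It therefore appears on at least $sD/k\ge m$ lines of some group, and the corresponding new vertex has all of its colors blocked.

The new vertices are pairwise nonadjacent and have degree $kD\le d$, so the graph is $d$-degenerate. Its edge-multiplicity is at most $\mu$. Finally, a vertex of $H$ has degree at most
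\[kD+k^2\binom{2s}{m-1}\le kD+k^2e^m\Big(\frac{4k}D\Big)^{m-1}\le kD\Big(\frac{4ek}D\Big)^m\le d\Big(\frac{22k^2}d\Big)^m.\qedhere\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Let $x=\mu\log(\Delta/d)/\sqrt d$, and let
\[k=\big\lfloor\tfrac1{12}\min\{d,\sqrt\Delta,\sqrt d\,\psi(x)\}\big\rfloor.\]
We show that $F(d,\Delta,\mu)>k$, and we may assume that $k\ge1$. If $k\le\mu$, we use Lemma \ref{lem:lower}(a), and if $k\le\sqrt d$, we use Lemma \ref{lem:lower}(b). Otherwise, $\lceil k/\mu\rceil\le2k/\mu$, and Lemma \ref{lem:psi}(b) with $y=k/\sqrt d$ gives
\[\lceil k/\mu\rceil\log(22k^2/d)\le x\sqrt d/\mu=\log(\Delta/d).\]
So the graph in Lemma \ref{lem:lower}(c) has maximum degree at most $\Delta$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:sharp}]
Let $\kappa=\mu\log\Delta/(2\log x)$, fix $0<\eta<1$, and let $k=\min\{d,\lfloor(1-\eta)\kappa\rfloor\}$. For large $\Delta$, we have $\sqrt d\le k\le d$ and $22k^2/d\le x^2$. The graph in Lemma \ref{lem:lower}(c) then has maximum degree at most
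\[d\,x^{2(1-\eta)\kappa/\mu+2}=\Delta^{1-\eta}\mu^2\log^2\Delta\le\Delta.\]
Hence $F(d,\Delta,\mu)\ge k+1\ge\min\{d+1,(1-\eta)\kappa\}$.
\end{proof}

\begin{proof}[Proof of tightness in Theorem \ref{thm:genus}]
Lemma \ref{lem:lower}(a) gives a planar graph with $\chicon>\mu$. The graph in Lemma \ref{lem:lower}(b) has Euler genus $O(k^4)$. Split each of its colors into $s=\lfloor\sqrt\mu\rfloor$ copies, and replace each edge by $s^2$ parallel edges that forbid all copies of its conflict. The resulting graph has $\chicon>sk$, and for large $g$ we may take $k=\Theta(g^{1/4})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:q}]
Suppose that $\mu=O(\log n\log\log n)$. If $d\le\log^2n$, then $d+1=O(\sqrt d\log n)$. Otherwise, note that a $d$-degenerate graph has edge-multiplicity at most $d$, and hence maximum degree at most $dn$. Theorem \ref{thm:main} then gives $\chicon(G)=O(\sqrt d\,\psi(\mu))=O(\sqrt d\log n)$.

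Conversely, suppose that $\mu/(\log n\log\log n)\to\infty$ along a sequence of values of $n$. Fix any $B>0$, and let $d=\lceil B^2\log^2n\rceil$ and $m=\lceil d/\mu\rceil$. As in \cite{DEKO}, take $m$ vertices, and for each of their $d^m$ colorings with $d$ colors, add a vertex of degree $d$ all of whose colors are blocked by that coloring. This can be done with edge-multiplicity at most $\mu$. The graph is $d$-degenerate, has $m+d^m=n^{o(1)}$ vertices, and satisfies $\chicon>d\ge B\sqrt d\log n$. Adding isolated vertices completes the proof.
\end{proof}

Our last construction extends that of Bradshaw \cite{B}, which is the case $d=1$.

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:coop}]
For a set $C$ of $td$ colors, we recursively build a family $\mathcal G(C)=(G_c)_{c\in C}$ with no cooperative coloring. For $t=0$, we take the empty family on one vertex. For $t\ge1$, we take a set $U$ of $d$ vertices that is a clique in every $G_c$. For each $d$-set $S\subseteq C$, we add a disjoint copy of $\mathcal G(C\setminus S)$, and in each $G_c$ with $c\in S$, we join every vertex of this copy to every vertex of $U$.

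In a cooperative coloring, $U$ would use some set $S$ of $d$ distinct colors. The corresponding copy of $\mathcal G(C\setminus S)$ could use no color of $S$, which is impossible by induction. Every component of $G_c$ is a clique on $d$ vertices joined to an independent set, so $G_c$ is $d$-degenerate. The number $n_t$ of vertices satisfies $n_t=d+\binom{td}dn_{t-1}\le(2et)^dn_{t-1}$, so $n_t\le(2et)^{td}$. Writing $x=(\log\Delta)/d$, we conclude that
\[\coop(d,\Delta)>td\qquad\text{whenever }t\ge1\text{ and }t\log(2et)\le x.\]

By Lemma \ref{lem:psi}(b), we may take $t=\lfloor\psi(x)/12\rfloor$ when this number is positive. Also, $\coop(d,\Delta)>d$, as $d$ copies of $K_{d+1}$ show. Together, these bounds give $\coop(d,\Delta)\ge d\,\psi(x)/24$. If $x\to\infty$, then we may take $t=(1-o(1))x/\log x$, which gives the asymptotic lower bound.
\end{proof}

\end{document}
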